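\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\bar c}

\title[Soliton resolution with several speeds]{Soliton resolution for radial energy-critical wave systems with arbitrary speeds of propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the soliton resolution for radial solutions of energy-critical semilinear wave systems in space dimension $3$, when each component has its own speed of propagation. If the system is Hamiltonian, the resolution holds for all times and for all solutions, type I blow-up excepted. For a general nonlinearity of degree $5$, it holds, after extraction, along every sequence of times on which the solution is bounded, and we show that this restriction is necessary. We know of no earlier result of this kind for a wave system with distinct speeds.
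\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the system of $m\geq 1$ wave equations
\begin{equation}\label{NLW}
\partial_t^2u_j-c_j^2\Delta u_j=f_j(u),\qquad 1\leq j\leq m,\quad (t,x)\in\RR\times\RR^3,
\end{equation}
where the speeds $c_1,\ldots,c_m$ are arbitrary positive numbers. The map $f:\RR^m\to\RR^m$ is locally Lipschitz, and $f(\lambda y)=\lambda^5f(y)$ for $\lambda>0$. All solutions are radial, and we write $r=|x|$ and $\vec u=(u,\partial_tu)$. The initial data $\vec u(0)$ belong to the space $\HH$ of radial elements of $(\dot H^1\times L^2)(\RR^3,\RR^m)$, with the norm
$$\|(\phi,\psi)\|_{\HH}^2=\sum_{j=1}^m\int_0^\infty\left(c_j^2(\partial_r\phi_j)^2+\psi_j^2\right)r^2dr.$$
The Cauchy problem is locally well-posed in $\HH$. We denote by $T_+$ the maximal time of existence.

We say that $f$ is \emph{of potential type} if $f=\nabla F$, with $F$ homogeneous of degree $6$. In this case the energy
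$$E(\phi,\psi)=\frac12\|(\phi,\psi)\|_{\HH}^2-\int_0^\infty F(\phi)\,r^2dr$$
is conserved. No sign is imposed on $F$.

The system is invariant under the scaling which acts on functions of $x$ by $Q_{(\lambda)}(x)=\lambda^{-1/2}Q(x/\lambda)$. Let $\Sigma$ be the set of nonzero radial stationary solutions of \eqref{NLW} in $\dot H^1$, and
$$\Sigma_1=\Big\{Q\in\Sigma\;:\;\int_{|x|<1}|\nabla Q|^2=\frac12\int_{\RR^3}|\nabla Q|^2\Big\}.$$
By uniqueness for ordinary differential equations, an element of $\Sigma$ is not constant on any interval. It thus has exactly one rescaling in $\Sigma_1$. For the scalar equation $\partial_t^2u-\Delta u=u^5$, the set $\Sigma$ consists of the rescalings of $\pm W$, where $W=(1+r^2/3)^{-1/2}$.

\subsection{Background on soliton resolution for critical waves}
According to the soliton resolution conjecture, a bounded solution should eventually separate into radiation and finitely many decoupled solitons. For radial solutions of the scalar focusing equation in dimension $3$, this is a theorem of Duyckaerts, Kenig and Merle \cite{DKM13}. It was extended to odd dimensions in \cite{DKM23}, to dimension $4$ in \cite{DKMM}, to dimension $6$ in \cite{CDKM}, and to all dimensions $N\geq4$ by Jendrej and Lawrie \cite{JL}. Without symmetry, see \cite{DJKM} for the resolution along a sequence of times, and \cite{CHS} for a counterexample to the resolution with fixed profiles.

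The closest work to ours is that of Duyckaerts and Roy \cite{DR}, on the system \eqref{NLW} with \emph{equal} speeds and $f\in C^2$. They obtain the resolution along bounded sequences of times \cite[Theorem 1.2]{DR}. For $f$ of potential type, they prove that global solutions are bounded, and they obtain the resolution for all times under an arithmetic assumption on the energies of the stationary solutions \cite[Proposition 1.3 and Theorem 1.7]{DR}.

\subsection{Background on systems with several speeds}
Wave systems with several speeds appear for instance in elasticity. Their small solutions have been studied extensively: see \cite{ST,So} for global existence, \cite{Ka} for the asymptotic behaviour, and \cite{DLW} for a recent determination of a critical curve in the radial case. We are not aware of any classification of their large solutions in the energy-critical case.

The proofs quoted in the preceding subsection use the existence of a single wave cone in one of two ways. The \emph{channel of energy method} relies on the rigidity of non-radiative solutions: a solution whose energy outside the cone vanishes as $t\to\pm\infty$ must be stationary. With several speeds, the only exterior regions in which the solution is determined by the data are those bounded by the fastest cone. A slower wave leaves such a region, so this rigidity is already false for the linear system.

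The \emph{virial method} starts from the absence of energy in the self-similar region inside the cone, which is deduced from the flux through the cone as in \cite{CTZ}. This also fails for \eqref{NLW}, since the slow waves travel precisely in that region. Moreover, a slow wave is overtaken forever by the fast waves emitted near the origin, on which there is no a priori control.

\subsection{Main results and ideas of proofs}
Let $\tau(t)=t$ if $T_+=\infty$, and $\tau(t)=T_+-t$ otherwise. By a \emph{radiation term} we mean a function $\vec v(t)=(v^0(t),v^1(t))$ with values in $\HH$, such that:
\begin{itemize}
\item if $T_+=\infty$, then $\vec v=(v_L,\partial_tv_L)$, where $v_L$ solves \eqref{NLW} with $f=0$;
\item if $T_+<\infty$, then $\vec v$ does not depend on $t$.
\end{itemize}
The notation $a_n\ll b_n$ means $a_n/b_n\to0$.

\begin{theo}[Resolution along bounded sequences]\label{T:seq}
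Let $u$ be a solution of \eqref{NLW} such that
\begin{equation}\label{liminf}
\liminf_{t\to T_+}\|\vec u(t)\|_{\HH}<\infty.
\end{equation}
There exists a radiation term $\vec v$ such that, for all $\eta>0$,
\begin{equation}\label{ext}
\lim_{t\to T_+}\int_{\eta\tau(t)}^\infty\left(|\partial_r(u-v^0)(t)|^2+|\partial_tu(t)-v^1(t)|^2\right)r^2dr=0.
\end{equation}
Let $t_n\to T_+$ be any sequence such that $\vec u(t_n)$ is bounded in $\HH$. After extraction, there exist $J\geq0$, profiles $Q^1,\ldots,Q^J\in\Sigma_1$ and scales $\lambda_{1,n}\ll\ldots\ll\lambda_{J,n}\ll\tau(t_n)$ such that
\begin{equation}\label{seq}
\Big\|\vec u(t_n)-\vec v(t_n)-\sum_{k=1}^J\big(Q^k_{(\lambda_{k,n})},0\big)\Big\|_{\HH}\underset{n\to\infty}{\longrightarrow}0.
\end{equation}
If $T_+<\infty$, then $J\geq1$.
\end{theo}

We say that $u$ \emph{resolves for all times} if it is bounded in $\HH$ on $[0,T_+)$ and there exist a radiation term $\vec v$, a bounded integer $J(t)$, profiles $Q^k(t)\in\Sigma_1$ and scales $\lambda_k(t)>0$ such that
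\begin{equation}\label{all}
\Big\|\vec u(t)-\vec v(t)-\sum_{k=1}^{J(t)}\big(Q^k(t)_{(\lambda_k(t))},0\big)\Big\|_{\HH}+\sum_{k=1}^{J(t)}\frac{\lambda_k(t)}{\lambda_{k+1}(t)}\underset{t\to T_+}{\longrightarrow}0,
\end{equation}
with the convention $\lambda_{J(t)+1}(t)=\tau(t)$.

\begin{theo}[Soliton resolution for Hamiltonian systems]\label{T:main}
Assume that $f$ is of potential type. Every solution $u$ of \eqref{NLW} falls into one of three cases.

\noindent\textbf{Type I blow-up.} The time $T_+$ is finite and $\|\vec u(t)\|_{\HH}\to\infty$ as $t\to T_+$.

\noindent\textbf{Type II blow-up.} The time $T_+$ is finite and $u$ resolves for all times, with $J(t)\geq1$ for $t$ close to $T_+$.

\noindent\textbf{Global solution.} The time $T_+$ is infinite and $u$ resolves for all times.
\end{theo}

Theorem \ref{T:main} makes no assumption on $\Sigma$, and it allows the number of bubbles and their shapes to vary. More can be said when $\Sigma_1$ is small.

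\begin{theo}[Fixed number of bubbles, fixed profiles]\label{T:fixed}
Let $u$ be a solution of \eqref{NLW} satisfying \eqref{liminf}.
\begin{enumerate}
\item If $f$ is of potential type and $\Sigma_1$ is compact in $\dot H^1$, then \eqref{all} holds with $J$ independent of $t$.
\item If $\Sigma_1$ is finite, then, whether or not $f$ is of potential type, $u$ resolves for all times, with $J$ and $Q^1,\ldots,Q^J$ independent of $t$.
\end{enumerate}
\end{theo}

\begin{remark}
Both Theorem \ref{T:main} and Theorem \ref{T:fixed}(2) apply to the fully coupled system
$$\partial_t^2u_j-c_j^2\Delta u_j=(u_1+\ldots+u_m)^5,\qquad 1\leq j\leq m.$$
Indeed, let $\kappa=\sum c_j^{-2}$. If $Q$ is stationary, then $U=\sum Q_j$ solves $-\Delta U=\kappa U^5$, and $Q_j=U/(\kappa c_j^2)$. Hence $\Sigma$ consists of the rescalings of $\pm eW$, where $e_j=\kappa^{-5/4}c_j^{-2}$. Every global solution is therefore, up to $o(1)$, the sum of $m$ free waves and of a fixed number of bubbles $\pm eW_{(\lambda_k(t))}$ with fixed signs.
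\end{remark}

\begin{remark}
For equal speeds, Theorem \ref{T:seq} gives a new proof of \cite[Theorem 1.2]{DR}, and Theorem \ref{T:fixed}(1) corresponds to \cite[Theorem 1.7]{DR}. There the parameters are also shown to be continuous in time, a point that we do not discuss.
\end{remark}

The boundedness assumptions in Theorem \ref{T:seq} cannot be dropped.

\begin{prop}\label{P:ex}
Let $m=2$, $c_1=1$, $c_2>0$ and $f(u)=(u_1^5,\kappa c_2^2u_1^4u_2)$.
\begin{enumerate}
\item If $\kappa=5$, there is a global solution whose norm in $\HH$ grows exponentially.
\item If $\kappa=1$, there is a global solution which satisfies \eqref{liminf} and is unbounded in $\HH$ as $t\to\infty$.
\end{enumerate}
\end{prop}
For $c_2=1$, this gives a negative answer to the question, raised in \cite[Remark 1.4]{DR}, of whether global solutions are bounded for general $f$.

The proof of Theorem \ref{T:seq} uses neither a profile decomposition for waves nor a conservation law. We consider the one-dimensional system satisfied by $w=ru$, and we treat $r$, decreasing from infinity, as the evolution variable. The radiation fields, in the sense of Friedlander \cite{Fr}, play the role of the data. Integration along characteristics is a classical tool for radial waves in dimension $3$; see for example \cite{Sh}. There are two steps.
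\begin{itemize}
\item We first prove that $r^{1/2}|u|$ tends to $0$ in every region $\{t\leq Lr\}$, by increasing $L$. The characteristics that are faster than the boundary of the region are followed forward in time, up to a time at which the norm is bounded. The others are followed backward. In this way none of them enters the zone where the solution is not yet controlled. The method also crosses the values $L=1/c_j$, because a wave of bounded energy has small amplitude in a thin wedge.
\item We then fix a time $t$ and measure, in the cone $\{|t'-t|\lesssim r\}$, how far $w(t')$ is from $w(t)$. The incoming and outgoing contributions of $w(t)$ to $\partial_tw$ cancel. (This amounts to separating even and odd parts in time, as is done in the rigidity proof of \cite{DKMM}.) What remains is a Gr\"onwall inequality in the variable $\log r$, whose coefficient is integrable by Hardy's inequality, \emph{however many bubbles are present}. It shows that $\vec u(t)-\vec v(t)$ is an approximate stationary solution, and it replaces the rigidity theorem.
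\end{itemize}
A compactness lemma in the spirit of Struwe \cite{St} then gives \eqref{seq}. To pass to all times we follow \cite{DKM13}, combining the intermediate value theorem with the convexity method of Levine \cite{Le}.

\subsection{Outline of the paper}
Section \ref{S:prelim} fixes notations and recalls the Cauchy theory. The two steps above are carried out in Sections \ref{S:ext} and \ref{S:int}, and the three theorems are deduced in Section \ref{S:res}. Appendix \ref{A:bubbles} contains the compactness lemma, and Appendix \ref{A:ex} the proof of Proposition \ref{P:ex}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations}
After a dilation of $x$, we may assume
$$\min_jc_j=1,\qquad\text{and we let}\quad \bc=\max_jc_j.$$
Unless stated otherwise, constants depend only on $m$, the speeds and $f$. By homogeneity,
\begin{equation}\label{Lip}
|f(y)-f(z)|\lesssim(|y|^4+|z|^4)|y-z|.
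\end{equation}
On intervals of $\RR$, $L^p$ refers to the measure $dr$ and $L^p_*$ to the measure $dr/r$. Thus $\|r^{-1/2}q\|_{L^2}=\|q\|_{L^2_*}$. For $q\geq0$ on $(0,\infty)$, let
$$\TT q(r)=r^{1/2}\int_r^\infty q(s)s^{-3/2}ds=\int_1^\infty q(r\sigma)\sigma^{-3/2}d\sigma.$$
By Minkowski's inequality and Fatou's lemma,
\begin{equation}\label{T}
\|\TT q\|_{L^p_*}\leq2\|q\|_{L^p_*}\quad(1\leq p\leq\infty),\qquad\limsup_{r\to r_*}\TT q(r)\leq2\limsup_{r\to r_*}q(r),
\end{equation}
the second inequality being valid for bounded $q$ and $r_*\in\{0,\infty\}$. For $h\in L^2(\RR)$, let $\MM h(r)=r^{-1/2}\int_{-r}^r|h|$. The Cauchy--Schwarz and Hardy inequalities, and a density argument, give
\begin{equation}\label{M}
\|\MM h\|_{L^\infty}+\|\MM h\|_{L^2_*}\lesssim\|h\|_{L^2},\qquad\lim_{r\to0}\MM h(r)=\lim_{r\to\infty}\MM h(r)=0.
\end{equation}

Let $X$ be the Hilbert space of the functions $y:[0,\infty)\to\RR^m$ with $y(0)=0$ and $y'\in L^2$, normed by $\|y\|_X^2=\sum c_j^2\|y_j'\|_{L^2}^2$. The map $y\mapsto(y/r,0)$ is an isometry from $X$ onto the elements of $\HH$ with zero second component. We let $b_y(r)=r^{-1/2}|y(r)|$. Then $b_y\leq\|y\|_X$. By \eqref{M}, $\|b_y\|_{L^2_*}\lesssim\|y\|_X$, and $b_y$ tends to $0$ at $0$ and at infinity.

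\subsection{Well-posedness}\label{SS:wp}
A solution of \eqref{NLW} on an interval $I$ is a function $u\in L^5_{\rm loc}(I,L^{10})$, with $\vec u\in C^0(I,\HH)$, which satisfies Duhamel's formula. The Strichartz estimates \cite{GV} apply to each component after a dilation of $x$. Together with \eqref{Lip}, they yield the following facts exactly as for one speed (see \cite{KM} and \cite[Section 2]{DR}).
\begin{itemize}
\item Any data in $\HH$ generate a unique maximal solution. The time of existence is bounded from below on compact subsets of $\HH$.
\item Small data generate global solutions which remain small in $\HH$.
\item Two solutions whose data agree for $r>R$ agree for $r>R+\bc|t|$.
\item If $f$ is of potential type, then $E$ is conserved.
\end{itemize}

\subsection{Characteristics}
For a solution $u$, let
$$w=ru,\qquad A=r^{-1/2}|w|,\qquad g=r^{-4}f(w),$$
so that $\partial_t^2w_j-c_j^2\partial_r^2w_j=g_j$ and
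\begin{equation}\label{g}
A(t,r)\leq\|\vec u(t)\|_{\HH},\qquad|g|\lesssim A^5r^{-3/2}.
\end{equation}
The map $t\mapsto A(t,\cdot)$ is continuous with values in $C_0((0,\infty))$. Here $C_0$ is the space of continuous functions vanishing at infinity on a locally compact space, with the supremum norm.

For an index $a=(j,\pm)$, let $\gamma_a=\pm c_j$, $g_a=g_j$ and $p_a=\partial_tw_j-\gamma_a\partial_rw_j$. Then $1\leq|\gamma_a|\leq\bc$, $\sum_a\|p_a(t)\|_{L^2}^2=2\|\vec u(t)\|_{\HH}^2$, and
\begin{equation}\label{pw}
\partial_tw_j=\frac{p_{j,+}+p_{j,-}}2,\qquad\partial_rw_j=\frac{p_{j,-}-p_{j,+}}{2c_j}.
\end{equation}
By Duhamel's formula, for all $t_1<t_2$ and almost all $\sigma$ such that $\sigma+\gamma_at>0$ on $[t_1,t_2]$,
\begin{equation}\label{char}
p_a(t_2,\sigma+\gamma_at_2)-p_a(t_1,\sigma+\gamma_at_1)=\int_{t_1}^{t_2}g_a(t,\sigma+\gamma_at)\,dt.
\end{equation}
We will often integrate in time a bound on $\partial_tw$ which is deduced from \eqref{char}. This gives a bound on $w$ for almost every $r$, which extends to every $r$ by continuity.

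\section{Exterior estimates}\label{S:ext}
In this section and the next, $u$ is a solution satisfying \eqref{liminf}. The following convention lets us treat the two cases together.
\begin{itemize}
\item If $T_+=\infty$, we let $I=[0,\infty)$ and $t_*=\infty$.
\item If $T_+<\infty$, we replace $u(t)$ by $u(T_+-t)$, which is a solution on $(0,T_+]$. We let $I=[0,T_+]$ and $t_*=0$.
\end{itemize}
In both cases $\tau(t)$ becomes $t$, and there are $B>0$ and a sequence $s_n\to t_*$ such that $\|\vec u(s_n)\|_{\HH}\leq B$. If $t_*=\infty$ we also take $B\geq\|\vec u(0)\|_{\HH}$.

\subsection{The solution at the blow-up time}
\begin{lemma}\label{L:zero}
Assume $t_*=0$. One can define $\vec u(0)\in\HH$, with $\|\vec u(0)\|_{\HH}\leq B$, so that for all $\rho>0$
$$p_a\in C^0\big(I,L^2(\rho,\infty)\big),\qquad A\in C^0\big(I,C_0([\rho,\infty))\big).$$
The identity \eqref{char} remains valid for $t_1=0$.
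\end{lemma}
\begin{proof}
Fix $\rho>0$, let $S=s_n$, and consider
$$\Gamma=\{0<t\leq S,\ r\geq\rho+\bc(S-t)\}.$$
The vertical and characteristic segments joining a point of $\Gamma$ to the line $t=S$ stay in $\Gamma$. Let $\mu(t_1)$ be the supremum of $A$ on $\Gamma\cap\{t\geq t_1\}$. It is continuous on $(0,S]$, and $\mu(S)\leq B$. On $\Gamma\cap\{t\geq t_1\}$, \eqref{g} and \eqref{char} give
$$|p_a(t,r)|\leq|p_a(S,r+\gamma_a(S-t))|+CS\rho^{-3/2}\mu(t_1)^5.$$
Integrating in time and using the Cauchy--Schwarz inequality, we find
$$\mu(t_1)\leq B+CB(S/\rho)^{1/2}+C(S/\rho)^2\mu(t_1)^5.$$
If $n$ is large, a continuity argument yields $A\leq B+1$ on $\Gamma$, and $\Gamma$ contains $(0,S]\times[2\rho,\infty)$.

Since $\rho$ is arbitrary, it follows that $|g|\leq C_\rho r^{-3/2}$ on $(0,T_+]\times[\rho,\infty)$ for all $\rho>0$. By \eqref{char} and the continuity of translations in $L^2$, $p_a(t)$ converges in $L^2(\rho,\infty)$ as $t\to0$, for all $\rho>0$. Hence $w(t)-w(T_+)$ converges in $H^1(\rho,\infty)$, and in particular uniformly on $[\rho,\infty)$. Taking the limit along $s_n$, we see that $|w(0,r)|\leq Br^{1/2}$ and $\sum_a\|p_a(0)\|_{L^2}^2\leq2B^2$. The lemma follows.
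\end{proof}

\subsection{Decay in the self-similar region}
For $L\geq0$, define
$$A_L(r)=\max\{A(t,r)\;:\;t\in I,\ t\leq Lr\}.$$

\begin{prop}\label{P:wedge}
For all $L\geq0$, $A_L(r)\to0$ as $r\to t_*$.
\end{prop}
\begin{proof}
The statement holds for $L=0$, since $\vec u(0)\in\HH$, and $A_L$ is nondecreasing in $L$. Let $L_0$ be the supremum of the $L$ for which it holds, and assume that $L_0$ is finite.

We call an index $a$ \emph{incoming} if $\gamma_a<0$, \emph{fast} if $\gamma_aL_0\geq1$, and \emph{slow} otherwise. As there are finitely many indices, there exist $\theta,\delta_0\in(0,1)$ such that
$$\gamma_a(L_0+\delta_0)\leq1-\theta\quad\text{for all slow }a.$$
Let $\delta\in(0,\delta_0]$, to be fixed in Step 2, and
$$L_1=\max(L_0-\delta,0),\qquad L_2=L_0+\delta.$$
The statement holds for $L_1$. We will prove it for all $L<L_2$, which contradicts the definition of $L_0$.

\smallskip
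\noindent\emph{Step 1. Integration along characteristics.} Let $S$ be one of the $s_n$, and $\rho\geq0$. Define
\begin{gather*}
\varphi_\rho(r)=L_1r+(L_2-L_1)(r-\rho)_+,\\
D_\rho=\{(t,r)\;:\;0\leq t\leq\min(S,\varphi_\rho(r))\}.
\end{gather*}
Let $\alpha_\rho(r)$ be the maximum of $A(t,r)$ over the $t$ with $(t,r)\in D_\rho$. Let $\beta(r)$ be its maximum over $0\leq t\leq\min(S,L_1r)$. Thus $\alpha_\rho(r)=\beta(r)$ for $r\leq\rho$.

Take $(t,r)\in D_\rho$ with $r>\rho$. We follow the characteristic of velocity $\gamma_a$ through $(t,r)$, forward up to time $S$ if $a$ is fast, and backward down to time $0$ otherwise. This segment stays in $D_\rho$, at radii $\geq\theta r$:
\begin{itemize}
\item If $a$ is fast, the radius increases. The slope $dt/dr=1/\gamma_a$ is at most $L_2$, which is the slope of $\varphi_\rho$ on $[\rho,\infty)$.
\item If $a$ is incoming, the time decreases and the radius increases, while $\varphi_\rho$ is nondecreasing.
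\item If $a$ is slow, the time and the radius decrease, with slope $1/\gamma_a\geq L_2$, and $\varphi_\rho$ is $L_2$-Lipschitz. The final radius is $r-\gamma_at\geq(1-\gamma_aL_2)r\geq\theta r$.
\end{itemize}
Let $h_a^S(\sigma)=p_a(S,\sigma+\gamma_aS)$ if $a$ is fast, and $h_a^S(\sigma)=p_a(0,\sigma)$ otherwise, where $p_a$ is extended by $0$ to negative radii. Then $\|h_a^S\|_{L^2(\RR)}\leq2B$, and by \eqref{g} and \eqref{char},
$$|p_a(t,r)|\leq|h_a^S(r-\gamma_at)|+C\int_{\theta r}^\infty\alpha_\rho(s)^5s^{-3/2}ds.$$
We integrate $\partial_tw$ from the time $L_1r$, over an interval of length at most $2\delta r$. For $r>\rho$, this gives
\begin{equation}\label{wedge}
\alpha_\rho(r)\leq\beta(r)+\sum_ar^{-1/2}\int_{L_1r}^{L_2r}|h_a^S(r-\gamma_at)|\,dt+C_1\delta\,\TT(\alpha_\rho^5)(\theta r).
\end{equation}
By the Cauchy--Schwarz inequality, the sum over $a$ is at most $C_1B\delta^{1/2}$. The constant $C_1$ depends on $\theta$, but not on $\delta$, $\rho$ or $S$.

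\smallskip
\noindent\emph{Step 2. Uniform bound.} We fix $\delta$ such that
\begin{equation}\label{delta}
C_1B\delta^{1/2}+2C_1\delta(B+2)^5\leq\tfrac12.
\end{equation}
We claim that for all $R>0$,
\begin{equation}\label{boot}
\sup_{r\geq\theta R}\beta(r)\leq B+1\quad\Longrightarrow\quad\sup_{r\geq\theta R}\alpha_R(r)\leq B+2.
\end{equation}
For $\rho\geq R$, let $\mu(\rho)=\sup_{r\geq\theta R}\alpha_\rho(r)$. On $[0,S]\times[\theta R,\infty)$, the function $A$ is uniformly continuous, and tends to $0$ as $r\to\infty$ uniformly in $t$. Hence $\mu$ is continuous, and $\mu(\rho)\leq B+1$ for large $\rho$. By \eqref{T}, \eqref{wedge} and \eqref{delta}, the bound $\mu(\rho)\leq B+2$ implies $\mu(\rho)\leq B+\frac32$. Decreasing $\rho$ to $R$ proves \eqref{boot}.

\smallskip
\noindent\emph{Step 3. Conclusion if $t_*=0$.} Choose $r_0$ such that $A_{L_1}\leq1$ on $(0,r_0]$. By Lemma \ref{L:zero}, we can fix $S=s_n$ so small that $A\leq B+1$ on $[0,S]\times[r_0,\infty)$. Then $\beta\leq B+1$ on $(0,\infty)$, and letting $R\to0$ in \eqref{boot} gives $\alpha_0\leq B+2$. Moreover $\alpha_0=A_{L_2}$ near $r=0$.

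Let $\ell=\limsup_{r\to0}\alpha_0(r)$. We use \eqref{wedge} with $\rho=0$. The sum over $a$ is bounded by a multiple of $\sum_a\MM h_a^S((1+\bc L_2)r)$, so it tends to $0$ with $r$ by \eqref{M}. By \eqref{T} and \eqref{delta},
$$\ell\leq2C_1\delta\,\ell^5\leq\ell/2.$$
Thus $\ell=0$, which is the statement for $L_2$.

\smallskip
\noindent\emph{Step 4. Conclusion if $t_*=\infty$.} Choose $R$ such that $A_{L_1}\leq1$ on $[\theta R,\infty)$, and let $\alpha(r)=\max_{0\leq t\leq\varphi_R(r)}A(t,r)$. Applying \eqref{boot} with $S=s_n$ for all $n$, we get $\alpha\leq B+2$ on $[\theta R,\infty)$.

After extraction, $|h_a^{s_n}|$ converges weakly in $L^2(\RR)$ to some $k_a\geq0$. For fixed $r>R$, we let $n\to\infty$ in \eqref{wedge}, with $\rho=R$:
$$\alpha(r)\leq A_{L_1}(r)+\sum_ar^{-1/2}\int_{L_1r}^{L_2r}k_a(r-\gamma_at)\,dt+C_1\delta\,\TT(\alpha^5)(\theta r).$$
As in Step 3, \eqref{M}, \eqref{T} and \eqref{delta} imply $\limsup_{r\to\infty}\alpha(r)=0$. If $L<L_2$, then $Lr\leq\varphi_R(r)$ for large $r$, and the statement holds for $L$.
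\end{proof}

The behaviour of $A_L$ away from $r=t_*$ is given by the continuity of $\vec u$ if $t_*=\infty$, and by Lemma \ref{L:zero} if $t_*=0$. We conclude that
\begin{equation}\label{C0}
A_L\text{ is bounded on }(0,\infty),\qquad\lim_{r\to0}A_L(r)=\lim_{r\to\infty}A_L(r)=0.
\end{equation}

\subsection{The radiation term}
From now on, $g$ is extended by $0$ to the times outside $I$.

\begin{prop}\label{P:rep}
There exist $h_a\in L^2(\RR)$ such that, for all $t\in I\setminus\{0\}$ and almost all $r>0$,
\begin{equation}\label{rep}
p_a(t,r)=h_a(r-\gamma_at)-\frac1{\gamma_a}\int_r^\infty g_a\Big(t+\frac{s-r}{\gamma_a},s\Big)ds.
\end{equation}
Furthermore, $A_L\in L^2_*$ for all $L$.
\end{prop}
\begin{proof}
If $\gamma_a<0$, \eqref{rep} is \eqref{char} with $h_a=p_a(0)$. If $\gamma_a>0$ and $t_*=0$, it is \eqref{char} with $h_a(\sigma)=p_a(T_+,\sigma+\gamma_aT_+)$.

Assume $\gamma_a>0$ and $t_*=\infty$. If $L\geq1$ and $t\leq Lr$, then $t+(s-r)/\gamma_a\leq Ls$ for all $s\geq r$. So the integral in \eqref{rep} converges, by \eqref{g} and \eqref{C0}. By \eqref{char}, the limit $h_a(\sigma)=\lim_np_a(s_n,\sigma+\gamma_as_n)$ exists for almost every $\sigma$, and \eqref{rep} holds. Fatou's lemma gives $h_a\in L^2(\RR)$.

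In all cases, for $L\geq1$ and $t\leq Lr$, we have
\begin{equation}\label{repL}
|p_a(t,r)-h_a(r-\gamma_at)|\lesssim r^{-1/2}\TT(A_L^5)(r).
\end{equation}
Integrating in time from $0$, we find
$$A_L(r)\leq A(0,r)+C_L\sum_a\MM h_a\big((1+\bc L)r\big)+C_L\TT(A_L^5)(r).$$
By \eqref{C0}, $C_LA_L^5\leq\frac14A_L$ outside a compact subset of $(0,\infty)$. Hence, by \eqref{T} and \eqref{M}, $A_L\leq e+\frac14\TT A_L$ for some $e\in L^2_*$. We iterate this inequality. Since $\TT$ preserves positivity and $A_L$ is bounded, we obtain $A_L\leq\sum_{k\geq0}4^{-k}\TT^ke$, which belongs to $L^2_*$.
\end{proof}

We can now define $\vec v$. If $t_*=0$, we let $\vec v=\vec u(0)$. If $t_*=\infty$, we let
$$v_{L,j}(t,r)=-\frac1{2c_jr}\int_{-r-c_jt}^{r-c_jt}h_{j,+}(\sigma)\,d\sigma,$$
which is a finite energy solution of the linear system. Denote by $p_a^v$ the characteristic variables of $\vec v$. If $t_*=\infty$, they are
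$$p^v_{j,+}(t,r)=h_{j,+}(r-c_jt),\qquad p^v_{j,-}(t,r)=-h_{j,+}(-r-c_jt).$$
In both cases $\|\vec v(t)\|_{\HH}$ is independent of $t$. We denote it by $\|\vec v\|$.

\begin{prop}\label{P:ext}
For all $\eta\in(0,1)$ and all $a$,
$$\lim_{t\to t_*}\Big(\|p_a(t)-p_a^v(t)\|_{L^2(\eta t,\infty)}+\|p_a^v(t)\|_{L^2(0,\eta t)}\Big)=0.$$
\end{prop}
\begin{proof}
The second term tends to $0$ by the definition of $p_a^v$, since $\eta<1\leq c_j$. For the first term we use \eqref{repL} with $L=1/\eta$. Its right-hand side is a fixed element of $L^2(0,\infty)$, by Proposition \ref{P:rep}, \eqref{C0} and \eqref{T}.

If $t_*=\infty$, the norm of this element in $L^2(\eta t,\infty)$ tends to $0$. This concludes the proof when $\gamma_a>0$. When $\gamma_a<0$, we note in addition that both $h_a(\cdot-\gamma_at)$ and $p_a^v(t)$ tend to $0$ in $L^2(0,\infty)$.

If $t_*=0$, \eqref{repL} gives, for $\rho>\eta t$,
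$$\|p_a(t)\|_{L^2(\eta t,\rho)}\lesssim\|h_a\|_{L^2(\{|\sigma|\leq(1+\bc L)\rho\})}+\|\TT(A_L^5)\|_{L^2_*(0,\rho)}.$$
The right-hand side tends to $0$ with $\rho$, and so does $\|p_a(0)\|_{L^2(0,\rho)}$. On $(\rho,\infty)$ we use Lemma \ref{L:zero}.
\end{proof}

\section{Rigidity in the interior region}\label{S:int}
Define $\NN:X\to X$ by
$$\NN(y)_j'(r)=\frac1{c_j^2}\int_r^\infty s^{-4}f_j(y(s))\,ds,\qquad\NN(y)(0)=0.$$
By \eqref{T},
\begin{equation}\label{N}
\|\NN(y)\|_X\lesssim\|b_y^5\|_{L^2_*}\lesssim\|b_y\|_{L^\infty}^4\|y\|_X.
\end{equation}
An element $Y$ of $X$ is a fixed point of $\NN$ if and only if $-c_j^2Y_j''=r^{-4}f_j(Y)$ on $(0,\infty)$ for all $j$. This means that $Y/r\in\Sigma\cup\{0\}$, since a point has zero capacity in $\RR^3$. By \eqref{N}, there is $\eps_0>0$ such that all nonzero fixed points satisfy $\|Y\|_X\geq\eps_0$.

\begin{prop}\label{P:int}
Let $t_n\to t_*$ be such that $\vec u(t_n)$ is bounded in $\HH$. Let $\rho_n=t_n/4$ and $y_n(r)=w(t_n,\min(r,\rho_n))$. Then $y_n$ is bounded in $X$, $b_{y_n}(\rho_n)\to0$, and
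\begin{gather}
\|\vec u(t_n)-\vec v(t_n)-(y_n/r,0)\|_{\HH}\to0,\label{int1}\\
\|y_n-\NN(y_n)\|_X\to0.\label{int2}
\end{gather}
\end{prop}
\begin{proof}
We have $\|y_n\|_X\leq\|\vec u(t_n)\|_{\HH}$ and $b_{y_n}(\rho_n)\leq A_4(\rho_n)$, whence the first two assertions. We drop the index $n$, and $o(1)$ refers to $n\to\infty$. For large $n$, the interval $[3t/4,5t/4]$ is contained in $I\setminus\{0\}$.

Let $b(r)=A(t,r)$. It is bounded in $L^2_*\cap L^\infty$, uniformly in $n$. For $0<r\leq\rho$, let
$$d(r)=r^{-1/2}\max_{|t'-t|\leq r}|w(t',r)-w(t,r)|,\qquad q(r)=\big(b(r)^4+d(r)^4\big)d(r),$$
and let $q=0$ on $(\rho,\infty)$. The function $d$ is continuous on $(0,\rho]$.

\smallskip
\noindent\emph{Step 1. Freezing the source term.} Let $|t'-t|\leq r\leq\rho$. We examine \eqref{rep} at the point $(t',r)$. Since $|\gamma_a|\geq1$, the time $t''=t'+(s-r)/\gamma_a$ satisfies $|t''-t|\leq s$ for all $s\geq r$.

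For $r\leq s\leq\rho$, \eqref{Lip} gives
$$|g(t'',s)-g(t,s)|\lesssim q(s)s^{-3/2}.$$
For $s\geq\rho$ we have $t''\leq5s$, so that
$$\int_\rho^\infty|g(t'',s)|\,ds\lesssim\omega\rho^{-1/2},\qquad\text{where }\omega=\TT(A_5^5)(\rho).$$
By \eqref{C0} and \eqref{T}, $\omega=o(1)$.

Finally, $t/2\leq|r-\gamma_at'|\leq2\bc t$. We can thus replace $h_a$ by its restriction $\tilde h_a$ to $\{t/2\leq|\sigma|\leq2\bc t\}$, extended by $0$. Whether $t_*=0$ or $t_*=\infty$, we have $\|\tilde h_a\|_{L^2}=o(1)$. Altogether,
\begin{equation}\label{frozen}
\Big|p_a(t',r)+\frac1{\gamma_a}\int_r^\rho g_a(t,s)\,ds\Big|\lesssim|\tilde h_a(r-\gamma_at')|+\omega\rho^{-1/2}+r^{-1/2}\TT q(r).
\end{equation}

\smallskip
\noindent\emph{Step 2. Gr\"onwall inequality.} When \eqref{frozen} is inserted into the formula \eqref{pw} for $\partial_tw_j$, the integrals corresponding to $\gamma_a=\pm c_j$ cancel. Integrating between $t$ and $t'$, we obtain
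\begin{equation}\label{d}
d(r)\leq e(r)+C_2\,\TT q(r),\qquad0<r\leq\rho,
\end{equation}
where
$$e(r)=C\sum_a\MM\big(\tilde h_a(\cdot-\gamma_at)\big)\big((1+\bc)r\big)+C\omega\,(r/\rho)^{1/2}.$$
By \eqref{M},
$$\eps:=\|e\|_{L^\infty(0,\rho)}+\|e\|_{L^2_*(0,\rho)}=o(1).$$
Let $D(r)=\max_{[r,\rho]}d$. This function is continuous, $D(\rho)\leq\eps$, and \eqref{d} implies
$$D(r)\leq\eps+2C_2D(r)^5+C_2\int_r^\rho b(s)^4D(s)\frac{ds}s.$$
As long as $4C_2D(r)^4\leq1$, Gr\"onwall's lemma gives
$$D(r)\leq2\eps\exp\big(2C_2\|b\|_{L^4_*}^4\big).$$
The exponential is bounded uniformly in $n$. For large $n$, a continuity argument shows that this bound holds for all $r\in(0,\rho]$. Hence $\|d\|_{L^\infty}=o(1)$.

Next, let $r_0\in(0,\rho)$. On $(r_0,\rho)$, the function $\TT q$ depends only on the values of $q$ on $(r_0,\rho)$. By \eqref{d} and \eqref{T}, with all $L^2_*$ norms taken on this interval,
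$$\|q\|_{L^2_*}\leq\|b^4\|_{L^2_*}\|d\|_{L^\infty}+\|d\|_{L^\infty}^4\big(\eps+2C_2\|q\|_{L^2_*}\big).$$
These norms are finite, so the last term can be absorbed for large $n$. Letting $r_0\to0$, we conclude that
$$\|q\|_{L^2_*(0,\rho)}=o(1).$$

\smallskip
\noindent\emph{Step 3. Conclusion.} At $t'=t$, the right-hand side of \eqref{frozen} is therefore $o(1)$ in $L^2(0,\rho)$. By \eqref{pw},
\begin{equation}\label{almost}
\|\partial_tw(t)\|_{L^2(0,\rho)}+\sum_j\Big\|\partial_rw_j(t)-\frac1{c_j^2}\int_r^\rho g_j(t,s)\,ds\Big\|_{L^2(0,\rho)}=o(1).
\end{equation}
The bound on the first term and Proposition \ref{P:ext}, with $\eta=1/4$, give \eqref{int1}. To prove \eqref{int2}, we write
$$c_j^2\,\NN(y)_j'(r)=\int_{\min(r,\rho)}^\rho g_j(t,s)\,ds+\frac{f_j(y(\rho))}{3\max(r,\rho)^3}.$$
The $L^2(0,\infty)$ norm of the last term is $O(b(\rho)^5)=o(1)$. Since $y'=\partial_rw(t)$ on $(0,\rho)$ and $y'=0$ on $(\rho,\infty)$, \eqref{int2} follows from \eqref{almost}.
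\end{proof}

\section{Soliton resolution}\label{S:res}

\subsection{Analysis along a sequence of times}
\begin{proof}[Proof of Theorem \ref{T:seq}]
We keep the convention of Section \ref{S:ext}. Reversing time only changes the sign of the second components of $\vec u$ and $\vec v$.

It suffices to prove \eqref{ext} for $\eta<1$. For $y\in X$ and $R>0$,
$$\int_R^\infty|\partial_r(y/r)|^2r^2dr=\int_R^\infty|y'|^2dr+b_y(R)^2.$$
We apply this with $y=r(u-v^0)(t)$ and $R=\eta t$. Here
$$b_y(\eta t)\lesssim A_{1/\eta}(\eta t)+\sum_a\|p_a^v(t)\|_{L^2(0,\eta t)},$$
so \eqref{ext} follows from Propositions \ref{P:wedge} and \ref{P:ext}.

Let $t_n$ be as in the theorem, and $y_n$, $\rho_n$ as in Proposition \ref{P:int}. We apply Lemma \ref{L:bubbles} to $y_n$, and we rescale the profiles $Y^k$ that it provides so that $Q^k=Y^k/r\in\Sigma_1$. In view of \eqref{int1}, this gives \eqref{seq}.

Assume that $\lambda_{k,n}\geq\rho_n/R$ along a subsequence, for some $k$ and some $R>0$. For $r\geq R$,
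$$|Y^k(r)|=\lim_n\lambda_{k,n}^{-1/2}|y_n(\lambda_{k,n}r)|=\lim_n\lambda_{k,n}^{-1/2}|y_n(\rho_n)|=0.$$
Since $Y^k$ solves an ordinary differential equation with locally Lipschitz nonlinearity, $Y^k=0$, which is absurd. Thus $\lambda_{J,n}\ll t_n$.

Finally, if $T_+<\infty$ and $J=0$, then $\vec u(t_n)$ converges in $\HH$. By \S\ref{SS:wp}, this contradicts the maximality of $T_+$.
\end{proof}

The derivative $y_n'$ is supported in $[0,\rho_n]$, where $p_a^v(t_n)$ tends to $0$ in $L^2$. So \eqref{int1} and Lemma \ref{L:bubbles} also give
\begin{equation}\label{Pyt}
\|\vec u(t_n)\|_{\HH}^2=\|\vec v\|^2+\|y_n\|_X^2+o(1),\qquad\lim_n\|y_n\|_X^2=\sum_{k=1}^J\|Y^k\|_X^2\geq J\eps_0^2,
\end{equation}
the second relation being valid after extraction.

\subsection{Boundedness}
\begin{lemma}\label{L:bounded}
Let $u$ satisfy \eqref{liminf}. If $f$ is of potential type, or if $\Sigma_1$ is finite, then $\|\vec u(t)\|_{\HH}$ has a finite limit as $t\to T_+$.
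\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of the finite limits of $\|\vec u(t_n)\|_{\HH}^2$, for sequences $t_n\to T_+$. If the conclusion fails, then $\Lambda$ contains a nontrivial interval, by \eqref{liminf} and the intermediate value theorem.

If $\Sigma_1$ is finite, $\Lambda$ is countable by \eqref{Pyt}, and we are done.

Assume now $f=\nabla F$. We show that $\Lambda$ has only one element. Let $t_n$, $\rho_n$, $y_n$ be as in Proposition \ref{P:int}. Take the scalar product in $X$ of $y_n-\NN(y_n)$ with $y_n$. Using \eqref{int2}, Fubini's theorem, the identity $y\cdot f(y)=6F(y)$ and $b_{y_n}(\rho_n)\to0$, we find
$$\|y_n\|_X^2=6\int_0^\infty F(y_n)r^{-4}dr+o(1)=6\int_0^{\rho_n}F(u(t_n))r^2dr+o(1).$$
For $r\geq\rho_n$ we have $|F(u(t_n,r))|r^2\lesssim A_4(r)^6/r$, which is integrable on $(0,\infty)$. By dominated convergence, $\int_{\rho_n}^\infty F(u(t_n))r^2dr$ has a limit $P$. It is equal to $0$ if $t_*=\infty$, and to $\int_0^\infty F(v^0)r^2dr$ if $t_*=0$. By \eqref{Pyt}, the conserved energy of $u$ is
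$$E=\tfrac12\|\vec v\|^2-P+\tfrac13\|y_n\|_X^2+o(1).$$
Hence $\|y_n\|_X$ has a limit which does not depend on the sequence $t_n$. By \eqref{Pyt}, so does $\|\vec u(t_n)\|_{\HH}$.
\end{proof}

The proof of the next lemma is that of the corresponding result in \cite{DKM13}, with a cut-off adapted to the largest speed.

\begin{lemma}\label{L:Levine}
If $f$ is of potential type and $T_+=\infty$, then \eqref{liminf} holds.
\end{lemma}
\begin{proof}
By \S\ref{SS:wp}, there is $R>0$ such that $u$ agrees with a small global solution for $r>R+\bc t$. The Hardy and Sobolev inequalities then give
\begin{equation}\label{out}
\sup_{t\geq0}\int_{R+\bc t}^\infty\left(|\partial_tu|^2+|\partial_ru|^2+r^{-2}|u|^2+|u|^6\right)r^2dr<\infty.
\end{equation}
Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,2\bc]$ and to $0$ on $[3\bc,\infty)$. Define
\begin{gather*}
z(t)=\int_0^\infty|u|^2\chi(r/t)\,r^2dr,\\
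K(t)=\int_0^\infty|\partial_tu|^2r^2dr,\qquad G(t)=\|\vec u(t)\|_{\HH}^2-K(t).
\end{gather*}
For large $t$, the equation, \eqref{out} and the conservation of the energy yield
\begin{gather*}
z'=2\int_0^\infty u\cdot\partial_tu\,\chi(r/t)\,r^2dr+O(t),\\
z''=2K-2G+12\int_0^\infty F(u)r^2dr+O(1)=8K+4G-12E+O(1).
\end{gather*}
Assume $K+G\to\infty$. Then $z''\to\infty$, so $z'/t\to\infty$, and $z''\geq7K$ for large $t$. By the Cauchy--Schwarz inequality, for large $t$,
$$(z')^2\leq(4+o(1))Kz\leq\tfrac23zz''.$$
Thus $z^{-1/2}$ is positive, concave and has a negative derivative on a half-line $[t_0,\infty)$. This is impossible.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:fixed}]
By Lemmas \ref{L:bounded} and \ref{L:Levine}, $u$ is bounded on $[0,T_+)$ in all the cases considered, type I blow-up excepted. Let $J_0=\eps_0^{-2}\sup_t\|\vec u(t)\|_{\HH}^2$. For each $t$, consider the infimum of the left-hand side of \eqref{all} over all $J\leq J_0$, $Q^k\in\Sigma_1$ and $\lambda_k>0$.

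By Theorem \ref{T:seq} and \eqref{Pyt}, every sequence $t_n\to T_+$ has a subsequence along which this infimum tends to $0$. It therefore tends to $0$ as $t\to T_+$, and almost minimizers satisfy \eqref{all}. If $T_+<\infty$, then $J(t)\geq1$ near $T_+$, since $\vec u(t)$ cannot converge in $\HH$ along any sequence tending to $T_+$. This proves Theorem \ref{T:main}.

For Theorem \ref{T:fixed}, define the \emph{label} of $t$ to be $J(t)$ in case (1), and the list $(J(t),Q^1(t),\ldots,Q^{J(t)}(t))$ in case (2). Assume that the label is not constant on any interval $[t_0,T_+)$. Then it fails to be locally constant at points arbitrarily close to $T_+$. Since $\vec u-\vec v$ is continuous, there exist $t_n,t_n'\to T_+$, with different labels, such that
$$\|(\vec u-\vec v)(t_n)-(\vec u-\vec v)(t_n')\|_{\HH}\to0.$$
After extraction, $J(t_n)=J$ and $J(t_n')=J'$ are constant, $Q^k(t_n)\to Q^k$ and $Q^l(t_n')\to\widetilde Q^l$ in $\Sigma_1$, and all the quotients $\lambda_k(t_n)/\lambda_l(t_n')$ converge in $[0,\infty]$. By \eqref{all},
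$$\sum_{k=1}^JQ^k_{(\lambda_k(t_n))}-\sum_{l=1}^{J'}\widetilde Q^l_{(\lambda_l(t_n'))}\longrightarrow0\quad\text{in }\dot H^1.$$
Rescale by $\lambda_k(t_n)$ and take the weak limit. As $Q^k\neq0$, there is exactly one $l$ for which the quotient of the scales has a limit in $(0,\infty)$, and $Q^k$ is a rescaling of $\widetilde Q^l$. By symmetry, $k\mapsto l$ is an increasing bijection. Thus $J=J'$ and, by the normalization defining $\Sigma_1$, $Q^k=\widetilde Q^k$ for all $k$. In both cases the labels of $t_n$ and $t_n'$ agree for large $n$, a contradiction.
\end{proof}

\appendix

\section{Approximate stationary solutions}\label{A:bubbles}
For $y\in X$, let $y_{[\lambda]}(r)=\lambda^{1/2}y(r/\lambda)$. This is an isometry of $X$ which commutes with $\NN$, and $y_{[\lambda]}/r=(y/r)_{(\lambda)}$. The following lemma is a radial version of the global compactness theorem of \cite{St}. We give a proof, since $f$ need not be a gradient.

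\begin{lemma}\label{L:bubbles}
Let $y_n$ be a bounded sequence in $X$ such that $y_n-\NN(y_n)\to0$. After extraction, there exist $J\geq0$, nonzero fixed points $Y^1,\ldots,Y^J$ of $\NN$ and scales $\lambda_{1,n}\ll\ldots\ll\lambda_{J,n}$ such that
$$\Big\|y_n-\sum_{k=1}^JY^k_{[\lambda_{k,n}]}\Big\|_X\to0,\qquad\|y_n\|_X^2\to\sum_{k=1}^J\|Y^k\|_X^2.$$
In particular, $(y_n)_{[1/\lambda_{k,n}]}$ converges to $Y^k$ weakly in $X$, and pointwise.
\end{lemma}
\begin{proof}
If $\|b_{y_n}\|_{L^\infty}\to0$, then $y_n\to0$ by \eqref{N}, and we take $J=0$.

Otherwise, after extraction, there are $\lambda_n>0$ such that $b_{y_n}(\lambda_n)$ is bounded from below and $(y_n)_{[1/\lambda_n]}$ converges weakly to some $Y\in X$. Weak convergence in $X$ implies pointwise convergence, so $Y(1)\neq0$. By dominated convergence in the integral defining $\NN$, we have $Y=\NN(Y)$.

Let $z_n=(y_n)_{[1/\lambda_n]}-Y$. Then
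$$\|z_n\|_X^2=\|y_n\|_X^2-\|Y\|_X^2+o(1).$$
By \eqref{Lip}, $|f(Y+z)-f(Y)-f(z)|\lesssim|Y|^4|z|+|Y||z|^4$. Therefore, by \eqref{T},
$$\|\NN(Y+z_n)-\NN(Y)-\NN(z_n)\|_X\lesssim\|b_Y^4b_{z_n}+b_Yb_{z_n}^4\|_{L^2_*}.$$
The right-hand side tends to $0$ by dominated convergence, because $b_{z_n}$ is uniformly bounded and tends to $0$ pointwise. So the remainder $y_n-Y_{[\lambda_n]}$ satisfies the assumptions of the lemma, and we can repeat the construction. Each step decreases the square of the norm by at least $\eps_0^2+o(1)$. Hence the process stops after finitely many steps, with a remainder that tends to $0$.

It remains to separate the scales. Assume that after $k$ steps the remainder, rescaled by $1/\lambda_{l,n}$, tends weakly to $0$ for each $l\leq k$; this is true for $k=1$. Since $Y^{k+1}\neq0$, the quotient $\lambda_{k+1,n}/\lambda_{l,n}$ has no limit point in $(0,\infty)$. It follows that the next remainder has the same property for each $l\leq k+1$. We conclude by a last extraction and a reordering of the profiles.
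\end{proof}

\section{Unbounded global solutions}\label{A:ex}
We prove Proposition \ref{P:ex}. The pair $u(t)=(W,z(c_2t))$ is a solution of \eqref{NLW} as soon as $z$ is a finite energy radial solution of
\begin{equation}\label{lin}
\partial_t^2z+H_\kappa z=0,\qquad H_\kappa=-\Delta-\kappa W^4.
\end{equation}
Since $\|W^4z\|_{L^2}\leq\|W\|_{L^{10}}^4\|z\|_{L^{10}}$, the Strichartz estimates show that \eqref{lin} defines a strongly continuous group $U(t)$ on the radial space $\dot H^1\times L^2$. Its solutions belong to $L^5_{\rm loc}(\RR,L^{10})$. In this appendix, $\|\cdot\|$ is the usual norm of $\dot H^1\times L^2$.

\smallskip
\noindent\emph{Case $\kappa=5$.} The quadratic form of $H_5$ takes the value $-4\int W^6<0$ at $W$. Hence $H_5$ has a negative eigenvalue $-\nu^2$, with $\nu>0$, and a radial eigenfunction $Z\in H^2$. We take $z=e^{\nu t}Z$.

\smallskip
\noindent\emph{Case $\kappa=1$.} We show that two sets of data are residual. By Baire's theorem they intersect, which proves the result.

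Since $H_1W=0$, the function $tW$ solves \eqref{lin}. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and supported in $[0,2]$. The data $(0,\chi(r/R)W)$ have norm $O(R^{1/2})$. By finite speed of propagation, the corresponding solution is $tW$ for $r<R-t$, so its norm at $t=R/2$ is $\gtrsim R$ for large $R$. Thus $U(t)$ is not uniformly bounded for $t\geq0$. By the Banach--Steinhaus theorem, the set of data with an unbounded forward orbit is residual.

Next, $H_1\geq0$, because $W$ is a positive solution of $H_1W=0$. It has no eigenvalue on radial $L^2$ functions. Indeed, the regular solution at energy $0$ is $W\notin L^2$, and there is no positive eigenvalue since $W^4\in L^1(dr)$.

The data $\vec z_0=(z_0,H_1^{1/2}\zeta)$, with $z_0$ and $\zeta$ radial in $H^1(\RR^3)$, are therefore dense. For such data,
$$z(t)=\cos(tH_1^{1/2})z_0+\sin(tH_1^{1/2})\zeta,$$
and the conservation of the energy of \eqref{lin} gives
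$$\|U(t)\vec z_0\|^2\leq\|\vec z_0\|^2+\|W^2z(t)\|_{L^2}^2.$$
The operator $W^2(1+H_1)^{-1/2}$ is compact, and $H_1^{1/2}$ has purely continuous spectrum. By the RAGE theorem \cite[Theorem XI.115]{RS}, the mean of $\|W^2z(t)\|_{L^2}^2$ on $[0,T]$ tends to $0$ as $T\to\infty$. Hence, for every integer $n$, the open set
$$\big\{\vec z_0\;:\;\exists t>n,\ \|U(t)\vec z_0\|<\|\vec z_0\|+1\big\}$$
is dense. The intersection of these sets is residual, and its elements satisfy $\liminf_{t\to\infty}\|U(t)\vec z_0\|<\infty$. \qed

\end{document}
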